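\documentclass[11pt,reqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bg}{\bm{g}}
\newcommand{\br}{\bm{\rho}}
\newcommand{\Ea}{E^{\rm a}}
\newcommand{\Ec}{E^{\rm c}}
\newcommand{\Fa}{\mathcal{F}^{\rm a}}
\newcommand{\Fc}{\mathcal{F}^{\rm c}}
\newcommand{\ua}{u^{\rm a}}
\newcommand{\uc}{u^{\rm c}}
\newcommand{\fa}{f^{\rm a}}
\newcommand{\fc}{f^{\rm c}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\Sc}{\mathsf{S}^{\rm c}}
\newcommand{\mF}{\mathsf{F}}
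\newcommand{\mG}{\mathsf{G}}
\newcommand{\mN}{\mathsf{N}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\HH}{\mathscr{H}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The Cauchy--Born Limit from Parity and Relative Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the second-order error estimates of Ortner and
Theil for the Cauchy--Born approximation, in statics and in dynamics.
It needs only second moments of the interaction, and it reaches the
full time interval of the continuum solution.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Cauchy--Born rule} turns an interatomic potential into a
stored energy function by evaluating it on affinely deformed lattices.
For certain mass--spring models the rule describes global minimizers
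exactly \cite{FT,CDKM}, and along smooth deformations it gives the limit
of the atomistic energy \cite{BLL}. E and Ming showed that, for a stable
crystal in a periodic cell, it also approximates equilibria \cite{EM1}
and motions \cite{EM2}.

Ortner and Theil \cite{OT} proved such results on the whole lattice, for
many-body potentials of infinite range and for continuum solutions of
modest Sobolev regularity. The error is $O(\eps^2)$, where $\eps$ is the
lattice spacing. Their proof introduces a localized atomistic stress and
compares it, and then its divergence, with the continuum counterpart by
pointwise expansions. Braun and Schmidt \cite{BS} and Braun \cite{Br}
later treated bounded domains and, in the dynamic case, large
deformations, for interactions of finite range. Their residual estimates
combine Taylor expansion with cell averages and a regularization on the
atomic scale.

The purpose of this article is to prove the two main theorems of
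\cite{OT} without any such expansion. Consistency will follow from the
fact that an even function has no linear Taylor term, and dynamic
stability from a single energy identity. We use none of the lemmas of
\cite{OT}. As in that paper, the smooth solution of the continuum wave
equation is an input to the dynamic theorem.

\subsection{Main results}
Let $d\le3$, and let $V$ be an inversion symmetric site potential for
which the reference lattice is stable. Assume that the derivatives of
$V$ have finite second moments, in the sense of \eqref{eq:moments}.
Write $W$ for the Cauchy--Born energy density and $U^\eps$ for the
interpolated atomistic displacement in macroscopic units.

\medskip\noindent
\textbf{Theorem A (Elastostatics).}
\emph{Let $V\in C^3$ and let the body force be small in
$\dot H^{-1}\cap H^1$. If the atomistic force agrees with it to order
$\eps^2$, then there are stable equilibria $U$ and $U^\eps$ of the two
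models with $\|\nabla U^\eps-\nabla U\|_{L^2}\le C\eps^2$.}

\medskip\noindent
\textbf{Theorem B (Elastodynamics).}
\emph{Let $V\in C^4$ and let $U\in\bigcap_{j=0}^2C^j([0,T];H^{4-j})$
solve $\ddot U=\dv DW(\nabla U)$, with strains in the stable
neighbourhood of the reference state. If the bound
\[
 \|\nabla U^\eps-\nabla U\|_{L^2}+\|\dot U^\eps-\dot U\|_{L^2}=O(\eps^2)
\]
holds initially, then for small $\eps$ Newton's equations have a unique
solution on $[0,T]$, and the bound holds uniformly on $[0,T]$.}

\medskip
Theorems \ref{th:static} and \ref{th:dynamic} are the precise versions.
They contain the theorems of \cite[\S5.3, \S6.2]{OT} and improve on them
in three respects. The decay hypothesis is weaker. The static result
needs three derivatives of $V$ instead of four. Finally, the whole
interval $[0,T]$ is always reached, whereas \cite{OT} obtains this only
if $d\le2$ or $V\in C^5$.

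\subsection{Key concepts}
The proof rests on three observations.

\emph{Parity.} A finite difference formula can be evaluated at any point
$x\in\R^d$ and with any spacing $h$, including zero and negative values.
This produces a stress $\mS(x,h)$ which is the Cauchy--Born stress at
$h=0$, and whose divergence at $h=1$ is the atomistic force. Inversion
symmetry says that $\mS$ is even in $h$. Therefore
\begin{equation}\label{eq:taylor}
 \mS(x,1)-\mS(x,0)=\int_0^1(1-h)\,\partial_h^2\mS(x,h)\dd h .
\end{equation}
The right-hand side is bounded in $L^2(\R^d)$ by the chain rule and
translation invariance. No cancellation has to be computed.

\emph{Sampling.} For $d\le3$ we have
$\|f\|_{\ell^2(\Z^d)}\lesssim\|f\|_{L^2}+\|\nabla^2f\|_{L^2}$. In the
force residual, two derivatives in $x$ cost no more than the two
derivatives in $h$ already present in \eqref{eq:taylor}. One estimate
thus controls both terms, and the nodal values of the continuum solution
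serve as the approximate lattice solution.

\emph{Relative energy.} The error $e$ solves a forced Hamiltonian system
whose potential is
$\Ea(z+e)-\Ea(z)-\langle\delta\Ea(z),e\rangle$, where $\Ea$ is the
atomistic energy and $z$ the sampled continuum solution. This potential
depends on time only through $z$, which moves slowly. Gronwall's
inequality therefore applies directly.

\begin{remark}
The individual tools are classical. Stresses written as integrals along
bonds go back to Irving and Kirkwood \cite{IK} and Noll \cite{No}, and
\cite{OT} uses a version smoothed by a nodal basis function. Inversion
symmetry is also the source of second-order accuracy in \cite{OT,BS},
and even expansions of symmetric difference schemes are standard in
numerical analysis. Our chain rule estimate is of Moser type \cite{Mo}.
The relative energy method is due to Dafermos \cite{Da} and DiPerna
\cite{DP}; see \cite{GLT} for a formulation for Hamiltonian flows.
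Demoulini, Stuart and Tzavaras \cite[\S5]{DST} applied it to the
continuum limit of a one-dimensional chain. Our contribution is to
estimate the stress jointly in $(x,h)$ and to combine this with sampling
and relative energy in the general setting of \cite{OT}.
\end{remark}

\subsection{Outline}
Sections \ref{sec:atom} and \ref{sec:cb} set up the two models. Section
\ref{sec:stress} proves consistency. Sections \ref{sec:static} and
\ref{sec:wave} deduce Theorems A and B. The appendix serves only to
express hypotheses and conclusions through the particular interpolants
of \cite{OT}.

\subsection{Notation}
Throughout, $d\in\{1,2,3\}$, $\La:=\Z^d$ and $\La_*:=\La\setminus\{0\}$.
Sums over $\xi$ run through $\La$, and sums over $\rho,\sigma$ through
$\La_*$. For functions on $\La$ or on $\R^d$ we set
\[
 D_\rho u(x):=u(x+\rho)-u(x),\qquad Du(x):=(D_\rho u(x))_{\rho\in\La_*},
\]
and $\nabla_\rho u:=(\nabla u)\rho$. A continuous function on $\R^d$ is
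restricted to $\La$ whenever a lattice norm or operator is applied to
it. The inner products of $L^2$ and $\ell^2$ are $(\cdot,\cdot)$ and
$(\cdot,\cdot)_\La$. Pointwise bounds on matrices refer to the operator
norm, and $L^2$-norms to the Euclidean norm.

We write $\hat f(q)=\int f(x)e^{-iq\cdot x}\dd x$ and
$\hat v(q)=\sum_\xi v(\xi)e^{-iq\cdot\xi}$, and put $B:=[-\pi,\pi]^d$
and $\Gamma:=2\pi\Z^d$. The constants in $\lesssim$ and $\approx$ depend
only on $d$ and on the function $\zeta$ of \S\ref{sec:interp}. We often
use the embeddings $H^2\subset C_b$ and $H^1\subset L^4$.

\section{The Atomistic Model}\label{sec:atom}
We work in atomic units, so that $\eps$ enters only through the data.
The geometry of the Bravais lattice is absorbed into the potential.

\subsection{Sampling and interpolation}\label{sec:interp}
For $v\in\ell^2$ let $Jv$ be the band-limited interpolant, defined by
$\widehat{Jv}=\hat v\,1_B$. The map $J:\ell^2\to L^2$ is an isometry and
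commutes with $D_\rho$. Set
\[
 |v|_1:=\|\nabla Jv\|_{L^2},\qquad
 \Lip v:=\sup_{\xi,\rho}\frac{|D_\rho v(\xi)|}{|\rho|}.
\]
Since $|e^{iq\cdot\rho}-1|\le|q||\rho|$, we have
\begin{equation}\label{eq:basic}
 \|D_\rho v\|_{\ell^2}\le|\rho|\,|v|_1,\qquad
 \Lip v\le|v|_1\lesssim\|v\|_{\ell^2}.
\end{equation}

\begin{lemma}\label{lem:sample}
If $f\in H^s$ with $s\in\{2,3\}$, then $f|_\La\in\ell^2$ and
$\|Jf-f\|_{H^{s-2}}\lesssim\|\nabla^sf\|_{L^2}$. In particular,
\begin{equation}\label{eq:sample}
 \|f\|_{\ell^2}\lesssim\|f\|_{L^2}+\|\nabla^2f\|_{L^2}.
\end{equation}
\end{lemma}
\begin{proof}
As $\hat f\in L^1$, Fourier inversion shows that $f|_\La$ has the
transform $\hat f+a$ on $B$, where
$a(q):=\sum_{\eta\in\Gamma\setminus\{0\}}\hat f(q+\eta)$. Because
$d\le3$, the sum $\sum_{\eta\ne0}|q+\eta|^{-2s}$ is bounded on $B$. The
Cauchy--Schwarz inequality gives
$\|a\|_{L^2(B)}\lesssim\|\nabla^sf\|_{L^2}$. Finally, the transform of
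$Jf-f$ equals $a$ on $B$ and $-\hat f$ outside $B$, where $|q|\ge\pi$.
\end{proof}

The theorems of \cite{OT} are phrased with two other interpolants. Let
$\zeta\ge0$ be even, Lipschitz and compactly supported, with
$\zeta(0)=1$ and $\zeta=0$ on $\La_*$. Put
$\bar v:=\sum_\xi v(\xi)\zeta(\cdot-\xi)$, and assume that
$v\mapsto\bar v$ reproduces affine functions. For $v\in\ell^2$ let $Iv$
be the function of the form $\zeta*\bar w$, $w\in\ell^2$, that equals
$v$ on $\La$. The following facts are of a standard kind (compare
\cite{SF,OS}), and we prove them in Appendix \ref{app}.

\begin{lemma}\label{lem:spline}
The operator $I$ is well defined. For $v\in\ell^2$ we have
\begin{enumerate}
\item[(i)] $\|Iv\|_{L^2}\approx\|v\|_{\ell^2}$ and
$\|\nabla Iv\|_{L^2}\approx\|\nabla\bar v\|_{L^2}\approx|v|_1$;
\item[(ii)] $\|If-f\|_{H^{s-2}}\lesssim\|\nabla^sf\|_{L^2}$ for
$f\in H^s$, $s\in\{2,3\}$;
\item[(iii)] $|(f,\bar v-Jv)|\lesssim\|\nabla f\|_{L^2}|v|_1$ for
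$f\in H^1$.
\end{enumerate}
\end{lemma}

\subsection{Admissible displacements}
Fix $\kappa>0$. The admissible lattice displacements form the convex set
\[
 \K:=\{u:\La\to\R^d \mid \Lip u<\kappa\}.
\]
The static problem also requires the usual homogeneous spaces. Let
$\dot H^1$ and $\dot h^1$ consist of the functions, modulo constants,
with $\nabla u\in L^2$ and with all $D_\rho u\in\ell^2$, respectively.
Compactly supported functions are dense in both, and $\dot H^{-1}$ is
the dual of $\dot H^1$. On $\ell^2$ we have
$|v|_1^2\approx\sum_{i=1}^d\|D_{e_i}v\|_{\ell^2}^2$. Hence $|\cdot|_1$
extends to a Hilbert norm on $\dot h^1$, and $I$ extends to a bounded map
$\dot h^1\to\dot H^1$. By \eqref{eq:basic}, $\K\cap\dot h^1$ and
$\K\cap\ell^2$ are open in $\dot h^1$ and $\ell^2$.

If $\nabla u\in H^2$, removing low frequencies gives $u_n\in H^3$ with
$\nabla u_n\to\nabla u$ in $H^2$. Then $D_\rho u_n\to D_\rho u$ in
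$\ell^2$ by \eqref{eq:sample}. Thus $u|_\La\in\dot h^1$, and the bound
$\|\nabla(Iu-u)\|_{L^2}\lesssim\|\nabla^3u\|_{L^2}$ remains valid.

\subsection{Hypotheses on the site potential}
Let $\DD_\kappa$ be the ball of radius $\kappa$ in the space of stencils
$\bg=(g_\rho)_{\rho\in\La_*}$ with norm $\sup_\rho|g_\rho|/|\rho|$. We
assume $V\in C^k(\DD_\kappa)$ with $k\ge3$, and $V(0)=0$. For
$\br=(\rho_1,\dots,\rho_j)\in\La_*^j$, let $V_{\br}$ be the partial
derivative with respect to $g_{\rho_1},\dots,g_{\rho_j}$. As in
\cite{OT}, the derivatives of $V$ are understood to be given by the
series in these partial derivatives.

\subsubsection{Symmetry}
With $g^*_\sigma:=-g_{-\sigma}$ we assume $V(\bg^*)=V(\bg)$.
Differentiating once gives
\begin{equation}\label{eq:symm}
 V_{-\rho}(\bg^*)=-V_\rho(\bg).
\end{equation}

\subsubsection{Decay}
Put $|\br|:=|\rho_1|+\dots+|\rho_j|$ and
$m(\br):=|\rho_1|\cdots|\rho_j|\sup_{\DD_\kappa}\|V_{\br}\|$, and define
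\begin{equation}\label{eq:moments}
 M^{(j)}:=\sum_{\br\in\La_*^j}m(\br),\qquad
 N^{(j)}:=\sum_{\br\in\La_*^j}m(\br)|\br|^2,\qquad
 K_n:=\sum_{j=2}^{n+1}\kappa^{j-2}N^{(j)}.
\end{equation}
We always assume $M^{(j)}<\infty$ for $1\le j\le k$. The static theorem
will need $K_2<\infty$, and the dynamic theorem $K_3<\infty$. For
$\br\in\La_*^j$ with $1\le j<k$, the mean value inequality reads
\begin{equation}\label{eq:mvi}
 |\rho_1|\cdots|\rho_j|\,\|V_{\br}(\bg)-V_{\br}(\bg')\|
 \le\sum_\sigma m(\br,\sigma)\frac{|g_\sigma-g'_\sigma|}{|\sigma|}.
\end{equation}

\begin{remark}
The constants $M_{\rm s}^{(j,2)}$ and $M_{\rm d}^{(j,2)}$ of \cite{OT}
arise from $N^{(j)}$ by multiplying each summand by a factor that is at
least one. Our hypotheses therefore follow from the ones made there. For
pair potentials with $|\varphi^{(j)}(r)|\le Cr^{-\alpha-j}$ we need
$\alpha>d+2$, in place of $\alpha>d+5/2$.
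\end{remark}

\subsection{The energy and its variations}
For $u\in\K\cap\dot h^1$ and $v,w\in\dot h^1$ define
\begin{align*}
 \Ea(u)&:=\sum_\xi\Big[V(Du(\xi))-\sum_\rho V_\rho(0)\cdot D_\rho u(\xi)\Big],\\
 \langle\delta\Ea(u),v\rangle&:=\sum_{\xi,\rho}
   \big[V_\rho(Du(\xi))-V_\rho(0)\big]\cdot D_\rho v(\xi),\\
 \langle\delta^2\Ea(u)v,w\rangle&:=\sum_{\xi,\rho,\sigma}
   V_{\rho\sigma}(Du(\xi))[D_\rho v(\xi),D_\sigma w(\xi)].
\end{align*}
The terms containing $V_\rho(0)$ sum to zero on finitely supported
functions, so $\Ea$ extends $\sum_\xi V(Du(\xi))$. We use the third
formula for every $u\in\K$.

\begin{proposition}\label{prop:energy}
We have $\Ea\in C^2(\K\cap\dot h^1)$, with the variations just written.
For $u,u'\in\K$,
\begin{align}
 |\langle\delta^2\Ea(u)v,w\rangle|&\le M^{(2)}|v|_1|w|_1,\label{eq:E2}\\
 |\langle(\delta^2\Ea(u)-\delta^2\Ea(u'))v,w\rangle|
 &\le M^{(3)}\Lip(u-u')\,|v|_1|w|_1.\label{eq:E3}
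\end{align}
\end{proposition}
\begin{proof}
By \eqref{eq:basic},
$\sum_\xi|D_\rho v(\xi)||D_\sigma w(\xi)|\le|\rho||\sigma||v|_1|w|_1$.
This gives \eqref{eq:E2}, with absolute convergence, and together with
\eqref{eq:mvi} it gives \eqref{eq:E3}. Summing Taylor's formula for $V$
and for $V_\rho$ over the lattice, we obtain
\begin{gather}
 \Ea(u+v)-\Ea(u)-\langle\delta\Ea(u),v\rangle
 =\int_0^1(1-\theta)\langle\delta^2\Ea(u+\theta v)v,v\rangle\dd\theta,
 \label{eq:rel}\\
 \delta\Ea(u+v)-\delta\Ea(u)=\int_0^1\delta^2\Ea(u+\theta v)v\dd\theta.
 \notag
\end{gather}
For $u=0$ this computation shows that the first two series converge. For
general $u$ it proves the $C^2$ property, since $\Lip v\le|v|_1$.
\end{proof}

The internal force is
\begin{equation}\label{eq:force}
 \Fa(u)(x):=\sum_\rho\big[V_\rho(Du(x))-V_\rho(Du(x-\rho))\big].
\end{equation}
Summation by parts gives
$\langle\delta\Ea(u),v\rangle=-(\Fa(u),v)_\La$ for finitely supported
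$v$. By \eqref{eq:E2} and \eqref{eq:basic}, the map
$\Fa:\K\cap\ell^2\to\ell^2$ is therefore Lipschitz. If $u$ is defined on
$\R^d$ and $\|\nabla u\|_{L^\infty}<\kappa$, then \eqref{eq:force} makes
sense at every $x\in\R^d$.

\section{The Cauchy--Born Model}\label{sec:cb}
For $|\mF|<\kappa$ write $\mF\La_*:=(\mF\rho)_{\rho\in\La_*}$ and set
\[
 W(\mF):=V(\mF\La_*),\qquad
 \Sc(\mF):=DW(\mF)=\sum_\rho V_\rho(\mF\La_*)\otimes\rho .
\]
Then $W\in C^k$, and $\|D^jW\|\le M^{(j)}$ for $1\le j\le k$. For
$u\in\dot H^1$ with $\|\nabla u\|_{L^\infty}<\kappa$, the continuum
energy and its first variation are
\[
 \Ec(u):=\int\big[W(\nabla u)-\Sc(0):\nabla u\big]\dd x,\qquad
 \langle\delta\Ec(u),w\rangle=\big(\Sc(\nabla u)-\Sc(0),\nabla w\big).
\]
The second variation is $\int D^2W(\nabla u)[\nabla w,\nabla w]\dd x$.
If $u\in C^2$, the continuum force is
\[
 \Fc(u):=\dv\Sc(\nabla u)
 =\sum_{\rho,\sigma}V_{\rho\sigma}(\nabla u\,\La_*)
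   [\,\cdot\,,\nabla_\rho\nabla_\sigma u].
\]

\section{Stress and Consistency}\label{sec:stress}
In this section $u:\R^d\to\R^d$ satisfies
$\|\nabla u\|_{L^\infty}<\kappa$. We call the pair $(V,u)$
\emph{regular} if $V$ depends on finitely many $g_\rho$ and
$\nabla u\in H^n$ for all $n$. For such a pair all sums over directions
are finite, and we may differentiate freely.

\subsection{A family of stresses}
Let $(V,u)$ be regular. For $\rho\in\La_*$, $s\in[0,1]$ and $h\in\R$,
define a stencil $\bg^{\rho,s}(x,h)\in\DD_\kappa$ and a stress
$\mS\in C^{k-1}(\R^d\times\R)$ by
\begin{align}
 g^{\rho,s}_\sigma(x,h)&:=\int_0^1\nabla_\sigma u\big(x+h(t\sigma-s\rho)\big)\dd t,
 \label{eq:g}\\
 \mS(x,h)&:=\sum_\rho\int_0^1V_\rho\big(\bg^{\rho,s}(x,h)\big)\otimes\rho\dd s .
 \notag
\end{align}
For $h\ne0$, the stencil consists of the difference quotients of $u$
with spacing $h$, taken at the point $x-hs\rho$.

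\begin{lemma}\label{lem:ident}
$\mS(\cdot,0)=\Sc(\nabla u)$, \ $\dv\mS(\cdot,1)=\Fa(u)$, \ and \
$\mS(x,-h)=\mS(x,h)$.
\end{lemma}
\begin{proof}
The first claim holds because $\bg^{\rho,s}(x,0)=\nabla u(x)\La_*$. Next,
$\bg^{\rho,s}(x,1)=Du(x-s\rho)$, so
\[
 \dv\mS(x,1)=-\sum_\rho\int_0^1\frac{\rm d}{{\rm d}s}V_\rho(Du(x-s\rho))\dd s
 =\Fa(u)(x).
\]
Finally, \eqref{eq:g} gives $\bg^{-\rho,s}(x,-h)=\bg^{\rho,s}(x,h)^*$. By
\eqref{eq:symm}, the summand of $\mS(x,-h)$ with index $-\rho$ equals
the summand of $\mS(x,h)$ with index $\rho$.
\end{proof}

\subsection{Second-order consistency}
The next theorem does not assume that $(V,u)$ is regular.

\begin{theorem}\label{th:cons}
{\rm(i)} If $K_2<\infty$ and $\nabla u\in H^2$, then for all finitely
supported $v$,
\[
 \big|\langle\delta\Ea(u),v\rangle-\langle\delta\Ec(u),Jv\rangle\big|
 \lesssim K_2\|\nabla^3u\|_{L^2}\,|v|_1 .
\]
{\rm(ii)} If $k\ge4$, $K_3<\infty$ and $\nabla u\in H^3$, then
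\[
 \|\Fa(u)-\Fc(u)\|_{\ell^2}\lesssim K_3\|\nabla^4u\|_{L^2}.
\]
\end{theorem}

Both parts come from one estimate. Its proof uses the
Gagliardo--Nirenberg inequality \cite{Ni} in the form
\begin{equation}\label{eq:GN}
 \|\nabla^lG\|_{L^{2n/l}}\lesssim
 \|G\|_{L^\infty}^{1-l/n}\|\nabla^nG\|_{L^2}^{l/n},
 \qquad G\in H^n\cap L^\infty,\quad 1\le l\le n\le3 .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $(V,u)$ be regular, $n\in\{2,3\}$ and $k\ge n+1$. Let
$\partial^\alpha$ be a derivative of order $n$ in $(x,h)$, of order at
most two in $h$. Then
\[
 \sum_\rho|\rho|\,\sup_{s,h}
 \big\|\partial^\alpha\big[V_\rho(\bg^{\rho,s})\big](\cdot,h)\big\|_{L^2}
 \lesssim K_n\|\nabla^{n+1}u\|_{L^2}.
\]
In particular, $\|\partial^\alpha\mS(\cdot,h)\|_{L^2}$ obeys the same
bound for every $h$.
\end{lemma}
\begin{proof}
Write $\bg=\bg^{\rho,s}$. By the chain rule,
$\partial^\alpha[V_\rho(\bg)]$ is a sum of at most five expressions
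\[
 \sum_{\sigma_1,\dots,\sigma_l}V_{\br}(\bg)
 \big[\,\cdot\,,\partial^{\alpha_1}g_{\sigma_1},\dots,\partial^{\alpha_l}g_{\sigma_l}\big],
 \qquad\br=(\rho,\sigma_1,\dots,\sigma_l),
\]
where $1\le l\le n$, $\alpha_1+\dots+\alpha_l=\alpha$ and all
$|\alpha_i|\ge1$. In \eqref{eq:g}, each $\partial_h$ acts on
$\nabla_{\sigma_i}u$ as the derivative along $t\sigma_i-s\rho$, a vector
of length at most $|\br|$. Let $a_i$ be the order of $\alpha_i$ in $h$,
and let $p_i:=2n/|\alpha_i|$. Minkowski's inequality, the translation
invariance of $L^{p_i}$, and \eqref{eq:GN} with $G=\nabla u$ give
\[
 \|\partial^{\alpha_i}g_{\sigma_i}(\cdot,h)\|_{L^{p_i}}
 \lesssim|\sigma_i|\,|\br|^{a_i}\,\kappa^{1-|\alpha_i|/n}\,
 \|\nabla^{n+1}u\|_{L^2}^{|\alpha_i|/n}.
\]
We have $\sum_i1/p_i=1/2$ and $\sum_ia_i\le2$. By H\"older's inequality,
the summand with index $\br$ has $L^2$-norm
\[
 \lesssim|\rho|^{-1}m(\br)\,|\br|^2\,\kappa^{l-1}\|\nabla^{n+1}u\|_{L^2}.
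\]
Multiply by $|\rho|$ and sum over $\br\in\La_*^{l+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cons}]
In the first two steps $(V,u)$ is regular, and
$\mR:=\mS(\cdot,1)-\mS(\cdot,0)$. Since $\mS$ is even in $h$, we have
$\partial_h\mS(\cdot,0)=0$, and \eqref{eq:taylor} holds.

\emph{1. Proof of (ii).} By Lemma \ref{lem:ident},
$\Fa(u)-\Fc(u)=\dv\mR$ on $\R^d$. Now \eqref{eq:sample} and
\eqref{eq:taylor} yield
\[
 \|\dv\mR\|_{\ell^2}\lesssim\|\dv\mR\|_{L^2}+\|\nabla^2\dv\mR\|_{L^2}
 \lesssim\sup_h\|\partial_h^2\nabla\mS\|_{L^2}+\sup_h\|\nabla^3\mS\|_{L^2}.
\]
Lemma \ref{lem:chain} with $n=3$ bounds both terms.

\emph{2. Proof of (i).} Let $w:=Jv$ and
$b_\rho:=V_\rho(Du)-V_\rho(0)\in H^2$. As $J$ is an isometry,
\[
 \langle\delta\Ea(u),v\rangle=\sum_\rho(b_\rho,D_\rho v)_\La
 =\sum_\rho(Jb_\rho,D_\rho w).
\]
On the other hand, inserting
$D_\rho w=\int_0^1\nabla_\rho w(\cdot+s\rho)\dd s$ and translating gives
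\[
 \sum_\rho(b_\rho,D_\rho w)=\big(\mS(\cdot,1)-\Sc(0),\nabla w\big)
 =\langle\delta\Ec(u),w\rangle+(\mR,\nabla w).
\]
Subtracting, and using Lemma \ref{lem:sample} and \eqref{eq:taylor}, we
find
\[
 \big|\langle\delta\Ea(u),v\rangle-\langle\delta\Ec(u),w\rangle\big|
 \lesssim\Big(\sup_h\|\partial_h^2\mS\|_{L^2}
 +\sum_\rho|\rho|\,\|\nabla^2b_\rho\|_{L^2}\Big)|v|_1 .
\]
Since $Du=\bg^{\rho,0}(\cdot,1)$, Lemma \ref{lem:chain} with $n=2$ bounds
both terms.

\emph{3. Approximation.} Keep $u$ smooth and let $V$ be general. Put
$V^L(\bg):=V(P_L\bg)$, where $P_L$ sets the entries with $|\sigma|>L$ to
zero. Then $V^L$ is symmetric and its constants $m(\br)$ do not exceed
those of $V$, so the estimates hold for $V^L$ uniformly in $L$. By
\eqref{eq:mvi}, $V^L_\rho\to V_\rho$ and
$V^L_{\rho\sigma}\to V_{\rho\sigma}$ pointwise. As $M^{(1)}$ and
$M^{(2)}$ are finite, $\Fa(u)$, $\Fc(u)$ and $\Sc$ converge pointwise as
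well. Hence (ii) passes to the limit by Fatou's lemma. So does (i): the
term $\langle\delta\Ea(u),v\rangle=-(\Fa(u),v)_\La$ is a finite sum, and
the integrand of $\langle\delta\Ec(u),Jv\rangle$ is dominated by a
multiple of $M^{(2)}|\nabla u||\nabla Jv|$.

Finally, mollify a general $u$. This increases neither
$\|\nabla u\|_{L^\infty}$ nor the right-hand sides. The gradients
converge in $L^2$ and uniformly, and in case (ii) the second gradients
converge uniformly too. Thus $\Fa(u)$ and $\langle\delta\Ec(u),Jv\rangle$
converge, as does $\Fc(u)$ in case (ii), and we conclude in the same way.
\end{proof}

\section{Elastostatics}\label{sec:static}

\subsection{The equilibrium problems}
Given forces $\fc$ and $\fa$, we seek $\uc\in\dot H^1$ with
$\|\nabla\uc\|_{L^\infty}<\kappa$, and $\ua\in\K\cap\dot h^1$, such that
\begin{equation}\label{eq:EL}
 \langle\delta\Ec(\uc),w\rangle=(\fc,w),\qquad
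 \langle\delta\Ea(\ua),v\rangle=(\fa,v)_\La
\end{equation}
for all compactly supported test functions. A solution is \emph{stable}
if the second variation there is coercive on $\dot H^1$, respectively on
$\dot h^1$. A stable solution is a strict local minimizer of the total
energy, in the topology of $\dot H^1\cap\dot W^{1,\infty}$, respectively
of $\dot h^1$.

\subsection{Lattice stability}
The lattice is \emph{stable} if
\[
 \gamma:=\inf\big\{\langle\delta^2\Ea(0)v,v\rangle \bigm|
 v\in\dot h^1,\ |v|_1=1\big\}>0 .
\]
By Lemma \ref{lem:spline}(i), this is the constant of \cite{OT} up to a
generic factor. Decreasing $\kappa$ does not increase $M^{(3)}$, so all
small $\kappa$ satisfy $\kappa M^{(3)}\le\gamma/2$. In that case
\eqref{eq:E3} shows that
\begin{equation}\label{eq:convex}
 \langle\delta^2\Ea(u)v,v\rangle\ge\mu|v|_1^2
 \qquad\text{for all }u\in\K,\ v\in\dot h^1,
\end{equation}
with $\mu=\gamma/2$. The passage to the continuum is the familiar long
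wave limit; see, e.g., \cite{HO,BS}.

\begin{lemma}\label{lem:LH}
Let $u(\xi)=\mF\xi$ with $|\mF|<\kappa$. If
$\langle\delta^2\Ea(u)v,v\rangle\ge\lambda|v|_1^2$ for all $v$, then
$D^2W(\mF)[a\otimes q,a\otimes q]\ge\lambda|a|^2|q|^2$ for all
$a,q\in\R^d$.
\end{lemma}
\begin{proof}
The form $\delta^2\Ea(u)$ has the continuous Hermitian symbol
\[
 \mathsf H(q)=\sum_{\rho,\sigma}(e^{-iq\cdot\rho}-1)(e^{iq\cdot\sigma}-1)
 V_{\rho\sigma}(\mF\La_*).
\]
By Parseval's identity, $\mathsf H(q)\ge\lambda|q|^2$ on $B$. Dominated
convergence gives
$t^{-2}a\cdot\mathsf H(tq)a\to D^2W(\mF)[a\otimes q,a\otimes q]$ as
$t\to0$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{th:static}
Let $k\ge3$, let the lattice be stable, let $N^{(2)}$ and $N^{(3)}$ be
finite, and fix $C_f\ge0$. There are $\delta_0,\eps_0>0$ with the
following property. Suppose that $0<\eps\le\eps_0$ and that
$F\in\dot H^{-1}\cap H^1$ satisfies
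\[
 \delta:=\|F\|_{\dot H^{-1}}+\|\nabla F\|_{L^2}\le\delta_0 .
\]
Put $\fc(x):=\eps F(\eps x)$, and suppose that $\fa:\La\to\R^d$ satisfies
\begin{equation}\label{eq:forces}
 |(\fc,\bar v)-(\fa,v)_\La|\le C_f\,\delta\,\eps^{2-d/2}\|\nabla\bar v\|_{L^2}
\end{equation}
for all finitely supported $v$. Then \eqref{eq:EL} has stable solutions
$\uc$ and $\ua$ with
\[
 \eps^{d/2}\|\nabla\uc-\nabla I\ua\|_{L^2}\lesssim
 \Big(1+C_f+\frac{N^{(2)}+N^{(3)}}{\gamma}\Big)\frac{\delta\eps^2}{\gamma}.
\]
\end{theorem}

\begin{remark}
Condition \eqref{eq:forces} is the force hypothesis of
\cite[\S5.3]{OT}, with the norm of the test function written out. The
choice $\fa=(\zeta*\fc)|_\La$ satisfies it with $C_f=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:static}]
Decrease $\kappa$ so that $\kappa\le1$ and $\kappa M^{(3)}\le\gamma/2$.

\emph{1. The continuum solution.} Put $\mathbb C:=D^2W(0)$ and
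$\mN(\mG):=\Sc(\mG)-\Sc(0)-\mathbb C\mG$. Then
$|D^j\mN(\mG)|\lesssim M^{(3)}|\mG|^{2-j}$ for $j=0,1,2$. The set
\[
 X:=\{U\in\dot H^1\mid\|\nabla U\|_{H^2}\le r\}
\]
is closed in $\dot H^1$. For small $r$, its elements satisfy
$\|\nabla U\|_{L^\infty}\le\kappa/2$. The chain rule and the Sobolev
embeddings give, for $U,U'\in X$,
\[
 \|\mN(\nabla U)\|_{H^2}\lesssim M^{(3)}r^2,\qquad
 \|\mN(\nabla U)-\mN(\nabla U')\|_{L^2}\lesssim M^{(3)}r\|\nabla(U-U')\|_{L^2}.
\]
Let $\Phi(U)\in\dot H^1$ solve
$-\dv(\mathbb C\nabla\Phi(U))=F+\dv\mN(\nabla U)$. By Lemma
\ref{lem:LH}, the symbol of the operator on the left is at least
$\gamma|q|^2$. Plancherel's theorem therefore gives a generic constant
$C_1$ such that
\begin{align*}
 \|\nabla\Phi(U)\|_{H^2}&\le C_1\gamma^{-1}(\delta+M^{(3)}r^2),\\
 \|\nabla(\Phi(U)-\Phi(U'))\|_{L^2}&\le C_1\gamma^{-1}M^{(3)}r\,\|\nabla(U-U')\|_{L^2}.
\end{align*}
For $r:=2C_1\delta/\gamma$ and small $\delta_0$, the map $\Phi$ is a
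contraction of $X$. If $U$ is its fixed point, then
$\uc(x):=\eps^{-1}U(\eps x)$ solves the first equation in \eqref{eq:EL},
and
\[
 \|\nabla\uc\|_{L^\infty}\le\kappa/2,\qquad
 \|\nabla^3\uc\|_{L^2}\lesssim\eps^{2-d/2}\delta/\gamma .
\]
By Lemma \ref{lem:LH} and Plancherel's theorem, the second variation at
$\uc$ is coercive with constant $\gamma-\kappa M^{(3)}\ge\gamma/2$.

\emph{2. The atomistic solution.} Let $z:=\uc|_\La$ and
$\Pi:=\Ea-(\fa,\cdot)_\La$; by \eqref{eq:forces}, the force term extends
continuously to $\dot h^1$. For finitely supported $v$,
\begin{align*}
 \langle\delta\Pi(z),v\rangle={}&
 \big[\langle\delta\Ea(z),v\rangle-\langle\delta\Ec(\uc),Jv\rangle\big]\\
 &+(\fc,Jv-\bar v)+\big[(\fc,\bar v)-(\fa,v)_\La\big].
\end{align*}
Apply Theorem \ref{th:cons}(i), Lemma \ref{lem:spline}(iii) and
\eqref{eq:forces} to the three terms, noting that
$\|\nabla\fc\|_{L^2}\le\delta\eps^{2-d/2}$. The norm $\beta$ of
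$\delta\Pi(z)$ in the dual of $\dot h^1$ then satisfies
\[
 \beta\lesssim(1+C_f+K_2/\gamma)\,\delta\,\eps^{2-d/2}.
\]
If $|e|_1\le\kappa/4$, then $z+e\in\K$. On this ball $e\mapsto\Pi(z+e)$
is continuous and, by \eqref{eq:convex}, convex, so it has a minimizer
$e$. By \eqref{eq:rel},
\[
 0\ge\Pi(z+e)-\Pi(z)\ge-\beta|e|_1+\tfrac\gamma4|e|_1^2 .
\]
Thus $|e|_1\le4\beta/\gamma$, which is less than $\kappa/4$ for small
$\eps_0$. Hence $\ua:=z+e$ solves the second equation in \eqref{eq:EL},
and it is stable by \eqref{eq:convex}. Finally, Lemma \ref{lem:spline}
gives
$\|\nabla(I\ua-\uc)\|_{L^2}\lesssim|e|_1+\|\nabla^3\uc\|_{L^2}$.
\end{proof}

\section{Convergence to the Cauchy--Born Wave Equation}\label{sec:wave}
We now turn to Newton's equations
\begin{equation}\label{eq:newton}
 \ddot u^{\rm a}=\Fa(\ua),\qquad \ua(0)=\ua_0,\quad\dot u^{\rm a}(0)=\ua_1 .
\end{equation}

\subsection{The macroscopic solution}
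Let $U$ solve $\ddot U=\dv\Sc(\nabla U)$ on $\R^d\times[0,T]$, with
\begin{equation}\label{eq:U}
 U\in\bigcap_{j=0}^2C^j([0,T];H^{4-j}),\qquad
 \kappa':=\max_{[0,T]}\|\nabla U\|_{L^\infty}<\kappa .
\end{equation}
The dynamic theorem of \cite{OT} concerns a solution in this class. It
is taken there from the local theory of Hughes, Kato and Marsden
\cite{HKM}, whose ellipticity hypothesis follows from \eqref{eq:convex}
and Lemma \ref{lem:LH}. We also regard $U$ as given, and use nothing
about it beyond the equation and \eqref{eq:U}.

In atomic units, $\uc(x,t):=\eps^{-1}U(\eps x,\eps t)$ solves
$\ddot u^{\rm c}=\Fc(\uc)$ for $0\le t\le T/\eps$. On this interval
$\|\nabla\uc\|_{L^\infty}\le\kappa'$ and, with $C$ depending only on $U$,
\begin{equation}\label{eq:scaling}
\begin{gathered}
 \|\nabla\dot u^{\rm c}\|_{L^\infty}\le C\eps,\qquad
 \|\nabla^4\uc\|_{L^2}\le C\eps^{3-d/2},\\
 \|\nabla^3\uc\|_{L^2}+\|\nabla^2\dot u^{\rm c}\|_{L^2}\le C\eps^{2-d/2}.
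\end{gathered}
\end{equation}

\subsection{Main result}

\begin{theorem}\label{th:dynamic}
Let $k\ge4$ and let $N^{(2)},N^{(3)},N^{(4)}$ be finite. Assume
\eqref{eq:convex} for some $\mu>0$, as is the case when the lattice is
stable and $\kappa$ is small. Let $U$ be as above and fix
$C_{\rm init}>0$. There are $\eps_0,C>0$ such that, if
$0<\eps\le\eps_0$ and $\ua_0,\ua_1\in\ell^2$ satisfy
\begin{equation}\label{eq:init}
 \eps^{d/2}\big(\|\nabla I\ua_0-\nabla\uc(0)\|_{L^2}
 +\|I\ua_1-\dot u^{\rm c}(0)\|_{L^2}\big)\le C_{\rm init}\,\eps^2,
\end{equation}
then \eqref{eq:newton} has a unique solution
$\ua\in C^2([0,T/\eps];\ell^2)$ with values in $\K$, and
\begin{equation}\label{eq:final}
 \max_{0\le t\le T/\eps}\eps^{d/2}\big(\|\nabla I\ua(t)-\nabla\uc(t)\|_{L^2}
 +\|I\dot u^{\rm a}(t)-\dot u^{\rm c}(t)\|_{L^2}\big)\le C\eps^2 .
\end{equation}
\end{theorem}

\begin{remark}
The velocity term in \eqref{eq:init} is the one in Theorem B of
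\cite{OT}. In \cite[\S6.2]{OT} it is printed with a gradient. We read
this as a misprint, since \eqref{eq:final} at $t=0$ forces the form
given here.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:dynamic}]
Here $C$ may depend on $\mu$, $K_3$, $M^{(2)}$, $M^{(3)}$, $U$, $T$ and
$C_{\rm init}$, but not on $\eps$ or $t$.

\emph{1. The error equation.} Let $z(t):=\uc(t)|_\La$. By
\eqref{eq:sample}, $z\in C^2([0,T/\eps];\ell^2)$. Moreover
$\Lip z\le\kappa'$, and $\Lip\dot z\le C\eps$ by \eqref{eq:scaling}. For
the error $e:=\ua-z$, Lemma \ref{lem:spline}, \eqref{eq:init} and
\eqref{eq:scaling} give
\begin{equation}\label{eq:e0}
 |e(0)|_1+\|\dot e(0)\|_{\ell^2}\le C\eps^{2-d/2}.
\end{equation}
Since $d\le3$, it follows from \eqref{eq:basic} that $\ua_0\in\K$ for
small $\eps$. As $\Fa$ is Lipschitz, Picard's theorem provides a unique
maximal solution $\ua$ in $\K\cap\ell^2$, defined on an interval
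$[0,t_*)$. For $t\in[0,t_*)\cap[0,T/\eps]$,
\begin{equation}\label{eq:error}
 \ddot e=\Fa(z+e)-\Fa(z)+r,\qquad r:=\big(\Fa(\uc)-\Fc(\uc)\big)\big|_\La .
\end{equation}
Theorem \ref{th:cons}(ii) and \eqref{eq:scaling} show that
$\|r\|_{\ell^2}\le C\eps^{3-d/2}$.

\emph{2. The relative energy.} For $z$ and $z+e$ in $\K\cap\ell^2$,
define
\[
 Q(z,e):=\Ea(z+e)-\Ea(z)-\langle\delta\Ea(z),e\rangle
 =\int_0^1(1-\theta)\langle\delta^2\Ea(z+\theta e)e,e\rangle\dd\theta .
\]
The first expression shows that $Q\in C^1$ and that
$\partial_eQ=\delta\Ea(z+e)-\delta\Ea(z)$. The second, combined with
\eqref{eq:convex}, \eqref{eq:E2} and \eqref{eq:E3}, shows that
\begin{equation}\label{eq:Q}
 \tfrac12\mu|e|_1^2\le Q\le\tfrac12M^{(2)}|e|_1^2,\qquad
 |\langle\partial_zQ,y\rangle|\le\tfrac12M^{(3)}(\Lip y)\,|e|_1^2 .
\end{equation}
For the last bound, apply \eqref{eq:E3} to the difference quotients of
$Q$ in $z$.

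\emph{3. Gronwall's inequality.} Put
$\HH:=\frac12\|\dot e\|_{\ell^2}^2+Q(z,e)$. Testing \eqref{eq:error}
with $\dot e$ gives
$(\ddot e,\dot e)_\La+\langle\partial_eQ,\dot e\rangle=(r,\dot e)_\La$.
Therefore
\[
 \dot\HH=(r,\dot e)_\La+\langle\partial_zQ,\dot z\rangle
 \le C\eps^{3-d/2}\HH^{1/2}+C\eps\HH\le C\eps\big(\HH+\eps^{4-d}\big).
\]
By \eqref{eq:e0} and \eqref{eq:Q}, $\HH(0)\le C\eps^{4-d}$. As
$\eps t\le T$, we obtain $\HH(t)\le C\eps^{4-d}$, that is,
\begin{equation}\label{eq:e}
 |e(t)|_1+\|\dot e(t)\|_{\ell^2}\le C\eps^{2-d/2}
 \qquad\text{on }[0,t_*)\cap[0,T/\eps].
\end{equation}

\emph{4. Continuation.} By \eqref{eq:basic} and \eqref{eq:e}, for small
$\eps_0$ we have
\[
 \Lip\ua\le\kappa'+C\eps^{2-d/2}\le\tfrac12(\kappa+\kappa')
\]
on this interval. Suppose that $t_*\le T/\eps$. Then $\dot u^{\rm a}$ is
bounded in $\ell^2$, so $\ua(t)$ converges to a point of
$\K\cap\ell^2$ as $t\to t_*$. Hence $\ddot u^{\rm a}=\Fa(\ua)$ is bounded
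and $\dot u^{\rm a}(t)$ converges as well. The solution then extends
beyond $t_*$, a contradiction. Thus $t_*>T/\eps$. Finally, Lemma
\ref{lem:spline} gives
\[
 \|\nabla(I\ua-\uc)\|_{L^2}+\|I\dot u^{\rm a}-\dot u^{\rm c}\|_{L^2}
 \lesssim|e|_1+\|\dot e\|_{\ell^2}
 +\|\nabla^3\uc\|_{L^2}+\|\nabla^2\dot u^{\rm c}\|_{L^2},
\]
and \eqref{eq:final} follows from \eqref{eq:e} and \eqref{eq:scaling}.
\end{proof}

\begin{remark}
The error functional in \cite{OT} has the weight $1/2$ where $Q$ has
$1-\theta$. Its time derivative contains the term
$\delta^3\Ea[\dot e,e,e]$, which is handled by repeated integration by
parts and leads to the shorter time interval when $d=3$ and $k=4$. With
the weight $1-\theta$ this term does not occur.
\end{remark}

\section{Conclusion}
For small strains, both Cauchy--Born error estimates follow from the
evenness of the stress in the lattice spacing, one chain rule estimate,
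and convexity of the atomistic energy. We have not treated boundaries or
large strains, for which we refer to \cite{BS,Br}. Theorem
\ref{th:cons} does not use stability, and it may also be useful for
large strains.

\appendix
\section{The Interpolants of Ortner and Theil}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:spline}]
We use the Fourier method of Strang and Fix \cite{SF}. Throughout,
$q\in B$ and $\eta\in\Gamma$, so that $|q|\le|q+\eta|\le|q|+|\eta|$. We
will show that $\bar v$ and $Iv$ have transforms $\phi\hat v$, with real
multipliers $\phi$ satisfying
\begin{equation}\label{eq:mult}
 \sum_\eta\phi(q+\eta)^2\gtrsim1,\qquad
 \sum_\eta(1+|\eta|^2)\,|\phi(q+\eta)-\delta_{\eta0}|^2\lesssim|q|^{2l}.
\end{equation}
Here $l=2$ for $\bar v$ and $l=4$ for $Iv$.

\emph{1. The multiplier of $\bar v$} is $\hat\zeta$, which is real
because $\zeta$ is even. The numbers $\hat\zeta(q+\eta)$ are the Fourier
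coefficients of the $\La$-periodic function
\[
 p_q(x):=\sum_\xi\zeta(x-\xi)e^{-iq\cdot(x-\xi)} .
\]
Since affine functions are reproduced,
\[
 p_q(x)-1=\sum_\xi\zeta(x-\xi)\big[e^{-iq\cdot(x-\xi)}-1+iq\cdot(x-\xi)\big],
\]
and so $\|p_q-1\|_{W^{1,\infty}}\lesssim|q|^2$. Parseval's identity gives
the second bound in \eqref{eq:mult}. Moreover $p_q(0)=1$ and the $p_q$
are uniformly Lipschitz, whence
$b(q):=\sum_\eta\hat\zeta(q+\eta)^2=\|p_q\|_{L^2([0,1]^d)}^2\approx1$.

\emph{2. The multiplier of $Iv$.} The function $\zeta*\bar w\in H^2$ has
the transform $\hat\zeta^2\hat w$, so its restriction to $\La$ has the
transform $b\hat w$, with $b$ extended periodically. Hence $I$ is well
defined, with multiplier $\psi:=\hat\zeta^2/b$. We have
\[
 \psi\ge0,\qquad\sum_\eta\psi(q+\eta)=1,\qquad
 \sum_\eta|\eta|^2\psi(q+\eta)\lesssim|q|^4 .
\]
In particular $1-\psi(q)\lesssim|q|^4$, and the second bound in
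\eqref{eq:mult} follows by squaring. At least half of the sum
$\sum_\eta\psi(q+\eta)$ is carried by a bounded number of terms, which
gives the first bound.

\emph{3. Proof of (i)--(iii).} Apply Plancherel's theorem, splitting
$\R^d$ into the cells $B+\eta$. By \eqref{eq:mult},
\[
 \sum_\eta\phi(q+\eta)^2\approx1,\qquad
 \sum_\eta|q+\eta|^2\phi(q+\eta)^2\approx|q|^2,
\]
which is (i). The second bound in \eqref{eq:mult} also gives
\[
 \|Iv-Jv\|_{H^1}\lesssim\big\||q|^4\hat v\big\|_{L^2(B)},\qquad
 \|\bar v-Jv\|_{\dot H^{-1}}\lesssim\big\||q|\,\hat v\big\|_{L^2(B)}\approx|v|_1 .
\]
The latter estimate is (iii). For $v=f|_\La$, the right-hand side of the
former is $\lesssim\|Jf-f\|_{L^2}+\|\nabla^sf\|_{L^2}$, so (ii) follows
from Lemma \ref{lem:sample}.
\end{proof}

\end{document}
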